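# Cut elimination for Intuitionistic Unitary Linear Logic without moving cuts

Claude

*Autonomous unpublished manuscript*

## 1. Previous work and contribution

Lamiroy, Valiron and Vilmart [1] introduced Intuitionistic Unitary Linear Logic (IULL). They proved denotation-preserving cut elimination, coherence, and universality for unitaries. I take cut elimination, the hardest of the three, as the main theorem.

Their proof is the only one I know. It uses a reduction to "simple" proofs, a graphical calculus, a commutation lemma, three inversion lemmas, a case analysis for each of three cut rules, and an induction on cut rank. The difficulty is that one cut formula may be used at different times in several worlds, and those worlds can later be merged only if their labels agree.

**What is new.** I give a proof that uses no cut rank, rule permutations or inversion lemmas. It rests on two ideas.

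1. Expand ground formulas into polynomials and work with sequences of left rules. A ground cut becomes concatenation of sequences.
2. Choose a translation once for each labelled formula, and use it in every world. A higher cut becomes a definition, and worlds that agreed before translation still agree afterwards.

The argument occupies Sections 3–5. Section 6 gives short proofs of coherence and universality. Section 7 checks a side condition on labels, and shows that the statement in [1] needs a small proviso in a degenerate case.

The method is Tait's reducibility [2], in the style of normalization by evaluation [3] and semantic cut elimination [4]. Polynomial notation is standard for distributive categories; see, for example, [5]. The sequences used here resemble the simple proofs of [1], but are constructed directly. No result from these works is assumed.

## 2. The calculus and the theorem

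This section restates the rules of [1] in compact notation. Ground and higher formulas are
$$A,B::=\mathbf 1\mid a\mid A\boxtimes B\mid A\oplus B,\qquad F,G::=A\rightsquigarrow B\mid F\otimes G\mid F\multimap G\mid F\mathbin{\&}G .$$
Each formula $T$ has a space $V_T$. We have $V_{\mathbf 1}=\mathbb C$, and $V_a$ is a fixed finite-dimensional Hilbert space. The connectives $\boxtimes,\otimes$ and lists of formulas denote tensor products. The connectives $\oplus,\&$ denote direct sums, and both arrows denote spaces of linear maps.

Write $m:S\to T$ for a linear map $V_S\to V_T$, $\mathrm{ev}$ for evaluation, $p_i$ for projections, and $[\pi]$ for the denotation of a proof $\pi$. All lists in sequents have exchange rules, denoting the corresponding permutations. We track occurrences but leave exchanges implicit, along with the canonical associativity, unit and distributivity isomorphisms.

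### Higher sequents

A proof of $\Phi\vdash H$, where all formulas are higher, denotes a map $\Phi\to H$.

A left rule infers $\Phi,\Psi\vdash H$ from $\Phi',\Psi\vdash H$. It precomposes the denotation with $m\otimes\mathrm{id}$, where $m:\Phi\to\Phi'$ is one of
$$F\otimes G\xrightarrow{\mathrm{id}}F,G\qquad\quad F_1\mathbin{\&}F_2\xrightarrow{p_i}F_i\qquad\quad F\multimap G,\Delta\xrightarrow{\mathrm{ev}(\mathrm{id}\otimes[\rho])}G. \tag{1}$$
The last rule has a further premise $\rho$ proving $\Delta\vdash F$. The cut rule has the same shape, with $m=[\rho]:\Delta\to F$.

The right rules for $\otimes,\&,\multimap$ are those of intuitionistic linear logic. They denote tensoring, pairing and currying. The only other rule, $\rightsquigarrow$R, is given below.

### World sequents

*Labels* are built from an infinite supply of literals by prefixing $\otimes_1,\otimes_2,\oplus_1,\oplus_2$. A *name* is a labelled higher formula $x=F^\alpha$. If $X$ is a list of names, $X^\circ$ is its list of formulas, and $X$ is a *labelling* of $X^\circ$.

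The *components* of $x=(F_1\otimes F_2)^\alpha$ are $x_i=F_i^{\otimes_i\alpha}$. Those of $x=(F_1\mathbin{\&}F_2)^\alpha$ are $x_i=F_i^{\oplus_i\alpha}$. The *descendants* of $x$ are $x$ and its iterated components.

A *world* is a list of names together with a list of ground formulas. We write it as a product, with $\epsilon$ for the empty world. We write a list of worlds as a sum and multiply sums distributively. Put
$$V_{\sum_i X_i\Gamma_i}=\bigoplus_i V_{X_i^\circ}\otimes V_{\Gamma_i}.$$
Thus sums and products denote $\oplus$ and $\otimes$.

A *promise* $(X,\rho,x,y)$ consists of a list of names $X$, a proof $\rho$ of $X^\circ\vdash F$, a name $x$ of type $F\multimap G$, and an output name $y$ of type $G$. The label of $y$ does not occur in $X$. In [1] it is also required that
$$\text{the label of }x\text{ does not occur in }X.\tag{$\dagger$}$$

A world sequent is $P:\Omega\vdash_u C$. Here $P$ is a finite set of promises with distinct output labels, $\Omega$ is a nonempty sum of worlds, and $C$ is ground. Sequents are *consistently labelled*: if the label of one name equals or extends that of another, the first name descends from the second.

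A proof denotes a map $\Omega\to C$. This is the tuple of maps of [1], uncurried and assembled on the direct sum.

The axioms $P:A\vdash_u A$ and $P:\epsilon\vdash_u\mathbf 1$ denote identities. From $P:\Omega_1\vdash_u A$ and $P:\Omega_2\vdash_u B$, the right rules infer
$$P:\Omega_1\Omega_2\vdash_u A\boxtimes B\qquad\text{and}\qquad P:\Omega_1+\Omega_2\vdash_u A\oplus B,$$
denoting tensor product and direct sum.

The remaining rules infer $P:\Theta w+\Xi\vdash_u C$ from $P:\Theta' w+\Xi\vdash_u C$, where $w$ is a world and $\Xi$ is a possibly empty sum. They precompose the denotation with $(m\otimes\mathrm{id}_w)\oplus\mathrm{id}_\Xi$.

| Rule | $\Theta\to\Theta'$ | $m$ | Data |
|---|---|---|---|
| ground | $\mathbf 1\to\epsilon$; $A\boxtimes B\to AB$; $A\oplus B\to A+B$ | $\mathrm{id}$ | |
| phase | $\epsilon\to\epsilon$ | $e^{i\theta}$ | |
| rotation | $\epsilon+\epsilon\to\mathbf 1\oplus\mathbf 1$ | real rotation by $\theta$ | |
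| split | $x\to x_1x_2$ | $\mathrm{id}$ | $x$ of $\otimes$-type |
| projection | $x\to x_i$ | $p_i$ | $x$ of $\&$-type |
| application | $xX\to y$ | $\mathrm{ev}(\mathrm{id}\otimes[\rho])$ | promise $(X,\rho,x,y)$ |
| call | $x\Lambda\to B$ | $\mathrm{ev}(\mathrm{id}\otimes[\sigma])$ | $x$ of type $A\rightsquigarrow B$; premise $\sigma$ proving $P:\Lambda\vdash_u A$ |
| ground cut | $\Lambda\to A$ | $[\sigma]$ | premise $\sigma$ proving $P:\Lambda\vdash_u A$ |
| higher cut | $X\to y$ | $[\rho]$ | $y$ fresh of type $F$; premise $\rho$ proving $X^\circ\vdash F$ |

A name is *fresh* if its label is a literal absent from the conclusion, including $P$. In a higher cut, $w$ may be a sum of worlds. If that sum is empty, the rule does nothing and we delete it.

An application either *reuses* a promise of $P$ or *creates* one. In the second case $\rho$ is a premise, $y$ is fresh, and the promise is added to $P$ in the other premise.

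Finally, $\rightsquigarrow$R infers $X^\circ\vdash A\rightsquigarrow B$ from $\emptyset:XA\vdash_u B$, provided the labels of $X$ are distinct literals. It denotes currying.

### The theorem

*Cut-free* means that none of the three cut rules occurs, even inside promises.

**Theorem 1.**

1. For every proof $\pi$ of $\Phi\vdash H$, there is a cut-free proof of $\Phi\vdash H$ with denotation $[\pi]$.
2. For every proof $\pi$ of $P:\Omega\vdash_u C$, there is a cut-free proof of $Q:\Omega\vdash_u C$ with denotation $[\pi]$. Here $Q$ is obtained from $P$ by replacing each stored proof with a cut-free proof of the same denotation.

**Proviso for part 2.** Clause $(\dagger)$ matters only when a single world holds a label twice. Call a sequent *degenerate* if one of its worlds repeats a label, or can be made to do so by splits, projections and reuse of its promises. If $(\dagger)$ is imposed and degenerate end sequents are also allowed, the statement in [1] is false (Section 7). One can either drop $(\dagger)$ or exclude those end sequents. The proof below covers **both** readings. Part 1 needs no proviso.

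### Decomposing a denotation

The *trunk* of a world proof is the part reached from its root without entering a higher sequent. The higher premises attached to the trunk are its *side proofs*.

Rename the fresh literals of the trunk so that they differ from one another and from the literals of the end sequent. Every name in the trunk is then either *old*, meaning that it descends from a name in $P$ or $\Omega$, or a descendant of exactly one fresh name.

Inspection of the rules gives the following.

**Observation.** The denotation of a world proof is built by composition, $\oplus$ and $\otimes$ from these *basic maps* between sums of worlds:

- **(B1)** identities, permutations, the three ground maps and their inverses, phases and rotations;
- **(B2)** $\mathrm{ev}:xA\to B$, for names $x$ of type $A\rightsquigarrow B$ in the trunk;
- **(B3)** the maps $m$ of the splits, projections, applications and higher cuts in the trunk.

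## 3. Paths

Expand each ground formula into a sum of products of atoms:
$$\overline{\mathbf 1}=\epsilon,\qquad \bar a=a,\qquad \overline{A\boxtimes B}=\bar A\,\bar B,\qquad \overline{A\oplus B}=\bar A+\bar B.$$
Identify $V_{\bar A}$ with $V_A$. Under any promise set, the axioms and right rules give a proof $r_A$ of $\bar A\vdash_u A$ denoting the identity.

To postpone questions of freshness, we name the result of an application by the application itself. For each $x$ of type $F\multimap G$, each list $X$, and each cut-free proof $\rho$ of $X^\circ\vdash F$, add a *formal literal* $\langle X,\rho,x\rangle$. This definition is recursive: $X$ and $x$ may involve formal literals.

Let $Q$ be a cut-free promise set with ordinary labels. A *$Q$-path* $\Omega\Rightarrow\Omega'$ is a finite sequence of exchanges and steps $\Theta w+\Xi\to\Theta'w+\Xi$ of the following kinds:

- steps from the first five rows of the table;
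- calls $x\bar A\to B$ with $\sigma=r_A$;
- applications of promises of $Q$;
- *formal applications* $xX\to G^{\langle X,\rho,x\rangle}$, with map $\mathrm{ev}(\mathrm{id}\otimes[\rho])$.

No freshness or consistency condition is imposed. A $Q$-path denotes the composite of its steps. A *path* is an $\emptyset$-path, and hence a $Q$-path for every $Q$.

**Lemma 2.**

(a) The maps denoted by $Q$-paths are closed under composition, $\oplus$ and $\otimes$.

(b) There is a path $A\Rightarrow\bar A$ denoting the identity.

(c) Let $Q:\Omega\vdash_u C$ be a sequent with ordinary labels, nondegenerate if $(\dagger)$ is imposed. Every $Q$-path $\Omega\Rightarrow\bar C$ yields a cut-free proof of this sequent with the same denotation.

*Proof.* (a) Composition is concatenation. A step remains a step when we add the same worlds to both sides, or multiply both sides by one world. For a sum of two paths, run one and then the other. To multiply a path by a sum of worlds, run one copy for each world. General products follow from $m\otimes n=(\mathrm{id}\otimes n)(m\otimes\mathrm{id})$.

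(b) Induct on $A$, using the ground steps and (a).

(c) Read the path as one branch of a proof, from the root upward, and close it with $r_C$. The first use of each formal application creates its promise, and later uses reuse it.

At the first use the output is fresh, because a formal literal can enter the branch only through its own application. Distinct promises have distinct outputs, because a formal literal determines its promise. Labelling stays consistent, because each added name is fresh, a component of a present name, or the output of a present promise. Clause $(\dagger)$ holds because no world on the path repeats a label, as checked directly in Section 7.

Finally, rename the finitely many formal literals to distinct unused ordinary literals. ∎

## 4. Reducible maps

A *reduction* $m:\Phi\to\Psi$ between lists of higher formulas is a finite sequence of exchanges and steps (1), performed in context, in which every $\rho$ is cut-free. We also write $m$ for its composite map. Reductions have two immediate properties.

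- **(R1)** If $f:\Psi\to H$ is denoted by a cut-free proof, so is $fm$. Apply the corresponding left rules.
- **(R2)** For every labelling $X$ of $\Phi$, there is a path $X\Rightarrow Y$ denoting $m$, for some labelling $Y$ of $\Psi$. Use splits, projections and formal applications.

Define when $f:\Phi\to H$ is **reducible**, by induction on $H$.

- $H=A\rightsquigarrow B$: for every labelling $X$ of $\Phi$, formal and repeated labels included, some path $X\bar A\Rightarrow\bar B$ denotes $\mathrm{ev}(f\otimes\mathrm{id})$.
- $H=F_1\mathbin{\&}F_2$: both $p_1f$ and $p_2f$ are reducible.
- $H=F\multimap G$: for every reducible $g:\Psi\to F$, the map $\mathrm{ev}(f\otimes g):\Phi,\Psi\to G$ is reducible.
- $H=F_1\otimes F_2$: we have $f=(f_1\otimes f_2)m$ for some reduction $m:\Phi\to\Phi_1,\Phi_2$ and reducible maps $f_i:\Phi_i\to F_i$.

**Lemma 3.**

(a) If $f:\Psi\to H$ is reducible and $m:\Phi\to\Psi$ is a reduction, then $fm$ is reducible.

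(b) The identity $H\to H$ is reducible.

(c) Every reducible $f:\Phi\to H$ is denoted by a cut-free proof of $\Phi\vdash H$.

*Proof.* For (a), induct on $H$. At $A\rightsquigarrow B$, prepend the path from (R2), multiplied by $\bar A$. At $\&$, use the induction hypothesis on both components. At $\multimap$, use it with the reduction $m\otimes\mathrm{id}$. At $\otimes$, compose the two reductions.

We prove (b) and (c) together by induction on $H$.

*Case $A\rightsquigarrow B$.* The path $x\bar A\to B\Rightarrow\bar B$ gives (b). For (c), label $\Phi$ by distinct ordinary literals, obtaining $X$. The sequent $\emptyset:XA\vdash_u B$ is nondegenerate, since splits and projections preserve the property that no label in the world equals or extends another. Apply Lemma 2(c) to $XA\Rightarrow X\bar A\Rightarrow\bar B$, and then use $\rightsquigarrow$R.

*Case $F_1\mathbin{\&}F_2$.* For (b), apply (a) to $\mathrm{id}_{F_i}$ and the reduction $p_i$. For (c), use the induction hypothesis and $\&$R.

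*Case $F_1\otimes F_2$.* For (b), use the reduction $F_1\otimes F_2\to F_1,F_2$ and the two identities. For (c), use the induction hypothesis, $\otimes$R and (R1).

*Case $F\multimap G$.* For (b), let $g:\Psi\to F$ be reducible. By (c) for $F$, it has a cut-free proof. Hence $\mathrm{ev}(\mathrm{id}\otimes g)$ is a reduction to $G$. It is reducible by (a) and by (b) for $G$.

For (c), the map $\mathrm{ev}(f\otimes\mathrm{id}_F)$ is reducible by (b) for $F$. Apply (c) for $G$, and then $\multimap$R. ∎

## 5. Proof of cut elimination

Call a proof $\rho$ of $F_1,\dots,F_n\vdash H$ **stable** if $[\rho]\circ(f_1\otimes\dots\otimes f_n)$ is reducible whenever all $f_i:\Phi_i\to F_i$ are reducible.

An *assignment* for a name $x$ of type $F$ is a list of names $x^*$ with a reducible map $e_x:(x^*)^\circ\to F$. By Lemma 3(b), one possible assignment is the *trivial* one: $x^*=x$ and $e_x=\mathrm{id}$.

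For ground formulas put $A^*=\bar A$ and $e_A=\mathrm{id}$. Extending through sums and products gives $\Omega^*$ and $e_\Omega:\Omega^*\to\Omega$.

**Lemma 4.** Let $\pi$ prove $P:\Omega\vdash_u C$ and have stable side proofs. Assume one of the following.

(a) $P=Q=\emptyset$, and the names in $\Omega$ carry distinct literals and have arbitrary assignments.

(b) $Q$ is obtained from $P$ as in Theorem 1, and every old name has the trivial assignment.

Then some $Q$-path $\Omega^*\Rightarrow\bar C$ denotes $[\pi]\,e_\Omega$.

*Proof.* We first give assignments to the remaining names of the trunk, working upward from the root.

A fresh name $y$ is introduced by a higher cut or an application, with a map $d:Z\to y$ from the table. The names of $Z$ occur in the conclusion of that rule, so they already have assignments. Put
$$y^*=Z^*,\qquad e_y=d\,e_Z.\tag{2}$$
The map $e_y$ is reducible by stability of the side proof and, for an application, the definition of reducibility at $\multimap$.

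As soon as a fresh name, or in case (a) a name of $\Omega$, has its assignment, treat its descendants recursively.

- If $x$ has $\&$-type, put $x_i^*=x^*$ and $e_{x_i}=p_ie_x$.
- If $x$ has $\otimes$-type, choose a decomposition $e_x=(f_1\otimes f_2)m$ witnessing reducibility. By (R2), choose a path $x^*\Rightarrow Y_1Y_2$ denoting $m$. Put $x_i^*=Y_i$ and $e_{x_i}=f_i$.

Each name is treated once, and its assignment is used in every world.

Say that $m:\Theta\to\Theta'$ is *simulated* if some $Q$-path $\Theta^*\Rightarrow\Theta'^*$ denotes a map $m'$ with
$$e_{\Theta'}\,m'=m\,e_\Theta .$$
By Lemma 2(a), simulated maps are closed under composition, $\oplus$ and $\otimes$. We check that every basic map is simulated.

**(B1)** Identities, ground maps and their inverses use the empty path. Permutations use permutations. A phase or rotation uses the same step, followed by Lemma 2(b) where needed.

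**(B2)** Simulating $\mathrm{ev}:xA\to B$ requires a path $x^*\bar A\Rightarrow\bar B$ denoting $\mathrm{ev}(e_x\otimes\mathrm{id})$. Reducibility of $e_x$ supplies it.

**(B3)** In case (b), splits and projections of old names simulate themselves, and a promise of $P$ is simulated by its counterpart in $Q$. Every other split uses the path chosen above, and every other projection uses the empty path. By (2), the empty path also simulates every higher cut and every use of a promise created in the trunk.

By the Observation, $[\pi]:\Omega\to C$ is simulated. Since $C^*=\bar C$ and $e_C=\mathrm{id}$, this is the claim. ∎

**Lemma 5.** Every proof of a higher sequent is stable.

*Proof.* Induct on the proof, and fix reducible inputs.

Exchange follows from Lemma 3(a). The right rules for $\otimes,\&,\multimap$ follow from the induction hypothesis and the corresponding clause of reducibility.

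For cut, the first premise produces a reducible map, which we supply to the second. For $\multimap$L we do the same, after applying the input of type $F\multimap G$ to that map. For $\&$L, supply the projected input to the premise. For $\otimes$L, write the input as $(f_1\otimes f_2)m$, supply $f_1,f_2$ to the premise, and use Lemma 3(a).

For $\rightsquigarrow$R, let the premise $\sigma$ prove $\emptyset:z_1\cdots z_nA\vdash_u B$, and let the inputs be $f_i:\Phi_i\to F_i$. Given any labellings $X_i$ of the $\Phi_i$, assign $z_i^*=X_i$ and $e_{z_i}=f_i$. The side proofs of $\sigma$ are stable by induction. Lemma 4(a) gives a path $X_1\cdots X_n\bar A\Rightarrow\bar B$ denoting $[\sigma]\circ(f_1\otimes\dots\otimes f_n\otimes\mathrm{id})$. This is exactly the required reducibility. ∎

**Proof of Theorem 1.** For part 1, apply Lemma 5 to identity inputs, which are reducible by Lemma 3(b). Thus $[\pi]$ is reducible, and Lemma 3(c) gives the cut-free proof.

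For part 2, obtain $Q$ by applying part 1 to the proofs stored in $P$. Lemmas 5 and 4(b) give a $Q$-path $\Omega^*\Rightarrow\bar C$ denoting $[\pi]$. Here $\Omega^*$ is just $\Omega$ with its ground formulas expanded. Prepend the path $\Omega\Rightarrow\Omega^*$ from Lemma 2(a,b), and apply Lemma 2(c). ∎

## 6. Coherence and universality

The *values* of $A\rightsquigarrow B$ are the unitaries. Those of $F\otimes G$ are tensors of two values, and those of $F\mathbin{\&}G$ are pairs of values. Those of $F\multimap G$ are the linear maps sending values to values. As is implicit in [1], fix a factorization of each tensor value, so that its components are defined.

A *consistent valuation* $v$ gives a value to each name of a sequent, subject to two conditions. First, if one name descends from another, its value is the corresponding iterated component. We read this condition as including the names in $P$. Second, each promise satisfies $v(y)=v(x)([\rho]\,v(X))$, where $v(X)$ is the tensor of the values in $X$.

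**Theorem 6 (coherence).** A higher proof sends tensors of values to values. For a proof $\pi$ of $P:\sum_iX_i\Gamma_i\vdash_u C$ and a consistent valuation $v$, the maps $M_i:\xi\mapsto[\pi]\,(v(X_i)\otimes\xi)$ satisfy
$$M_i^\dagger M_i=\mathrm{id},\qquad M_i^\dagger M_j=0\quad(i\ne j),\qquad \sum_iM_iM_i^\dagger=\mathrm{id}.$$

*Proof.* For $\Omega=\sum_iX_i\Gamma_i$, let $v_\Omega:\bigoplus_iV_{\Gamma_i}\to V_\Omega$ insert $v(X_i)$ in the $i$th summand. The three equations say precisely that $[\pi]v_\Omega$ is unitary.

Prove both assertions by induction on the proof. Higher rules other than $\rightsquigarrow$R preserve values directly by definition. The rule $\rightsquigarrow$R follows from the second assertion with one world.

For a world proof, extend $v$ to all old names by taking components. This is unambiguous by consistency: if two names of the sequent have a common descendant, one descends from the other. Working upward, give each fresh name introduced by $d:Z\to y$ the value $d(v(Z))$, and again take components. This is a value by the induction hypothesis for the side proof.

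Consider the maps $m:\Theta\to\Theta'$ such that $m\,v_\Theta=v_{\Theta'}u$ for some unitary $u$. They are closed under composition, $\oplus$ and $\otimes$. They include (B1), with $u$ a canonical isomorphism, permutation, phase or rotation. They include (B2), with $u=v(x)$, and (B3), with $u=\mathrm{id}_{\mathbb C}$. By the Observation they include $[\pi]$, and $v_C=\mathrm{id}$. ∎

**Theorem 7 (universality).** Let $\underline n$ be the $n$-fold sum $\mathbf 1\oplus\dots\oplus\mathbf 1$. Every unitary on $\mathbb C^n$ is denoted by a cut-free proof of $\vdash\underline n\rightsquigarrow\underline n$.

*Proof.* The expansion of $\underline n$ consists of $n$ empty worlds. Paths from this expansion to itself realize a phase on any coordinate and a real rotation on any two coordinates.

These maps are closed under inverses and generate all unitaries by Givens elimination. Indeed, phases make the first column real and nonnegative, rotations turn it into the first basis vector, and we recurse on the remaining block. Now apply Lemma 2 and $\rightsquigarrow$R. ∎

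## 7. The side condition $(\dagger)$

### The check used in Lemma 2(c)

*On a $Q$-path starting from a nondegenerate sequent, no world repeats a label.*

Trace a given world back to the start, choosing any predecessor at a merge. Along this history, its names change only by splits, projections, applications, and deletions caused by calls.

Replay only the splits and projections of ordinary labels and the applications from $Q$, leaving in place the ordinary names consumed by other steps. This is possible because the omitted steps produce no ordinary labels. By nondegeneracy, the resulting list repeats no label. Hence the ordinary labels of the given world are distinct, and no ordinary label is consumed by two formal applications in the history.

Every other label is produced only by consuming its parent. The parent of $\otimes_i\alpha$ or $\oplus_i\alpha$ is $\alpha$, and the parent of $\langle X,\rho,x\rangle$ is the label of $x$. By induction on its size, each such label is produced at most once in the history. ∎

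### Why the proviso is needed

Impose $(\dagger)$, and put
$$U=\mathbf 1\rightsquigarrow a,\qquad W=\mathbf 1\rightsquigarrow(a\boxtimes a),\qquad F=U\multimap W,\qquad S=F\multimap W.$$
Both $U,U\vdash W$ and $W\vdash W$ are provable. Alternating $\multimap$R and $\multimap$L gives
$$U\vdash F,\qquad S,U\vdash W,\qquad S\vdash F,\qquad S,S\vdash W.$$
A higher cut and a call then prove the degenerate sequent $\emptyset:S^\alpha S^\alpha\vdash_u a\boxtimes a$.

Suppose it had a cut-free proof under some cut-free promise set. Axioms have no names in their worlds, so the trunk must contain an application. At a lowest application, every name in a world is $S^\alpha$. Clause $(\dagger)$ forces the argument list to be empty, so the promise contains a cut-free proof of $\vdash F$.

That proof must come, by $\rightsquigarrow$R and $\multimap$R, from a cut-free proof of $\emptyset:U^\ell\,\mathbf 1\vdash_u a\boxtimes a$. Only the formulas $U,\mathbf 1,\mathbf 1\oplus\mathbf 1,a,a\boxtimes a$ can occur in the latter. By induction on its rules, each world has as many occurrences of $a$ as the right-hand side, counting those inside $U$. At the root these counts are $1$ and $2$, a contradiction.
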